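# Crowns and the existence of Markov processes on time-like graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A process on a time-like graph consists of copies of one Markov process, indexed by the directed paths of the graph and glued where the paths overlap. Burdzy and Pal, and later Tadić, constructed such processes with natural conditional independence properties on graphs that can be assembled one edge at a time. We prove that this class of graphs cannot be enlarged. For arbitrary degrees and arbitrary vertex times, a natural Brownian motion exists if and only if the graph contains no crown, and in that case every Markov law has a unique natural version. For graphs of degree three we prove converses under weaker hypotheses and for a large class of laws. We also characterize the Markov laws that have a natural version on every graph.

*Key words:* time-like graph, graphical Markov model, crown, dismantlable lattice.

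## 1. Introduction

A Markov process indexed by an interval is determined by its initial law and its transition probabilities. This is no longer true when the index set is only partially ordered. One can prescribe the law along every chain, but the joint law at incomparable points must come from another principle. The usual one, familiar from graphical models [6], is conditional independence. It is not clear in advance that the two requirements are compatible.

Burdzy and Pal [2] studied this question for time-like graphs. Informally, such a graph is a network of time intervals leading from time 0 to time 1, and every route through the network has to carry the same Markov law $\mathcal P$. They considered graphs of degree three and constructed a "natural" process on those without minimal co-terminal cells (NCC-graphs). They also showed that Brownian motion has no natural version on certain other graphs. Their two conditions leave a gap; see [2, Theorem 3.7 and Remark 3.8(ii)].

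Tadić [7] allowed arbitrary degrees and non-Markovian laws, and extended the construction to a family of graphs called TLG\*. He proved that the resulting law does not depend on the order of construction, settled the conjecture of [2] on infinite graphs, and asked under what conditions a process can be defined on every time-like graph. To our knowledge, no converse to either existence theorem has been proved.

This article supplies the converses. A natural Brownian motion exists exactly on the graphs of the family TLG\*, and these are the graphs that avoid an explicit list of configurations, called crowns. The obstruction in [2] is local: two cells prescribe different values for one covariance. In higher degree there need not be such a pair, as the edge graph of a cube shows, and crowns can be arbitrarily long. Our argument is global. We show that the covariances of a natural Brownian motion are concave along every time path, and we use this to find a vertex that can be removed from the graph.

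The word "natural" needs some care. The graph-Markovian property stated in [2] fails for Brownian motion even on a single cell (Remark 3.3), and Tadić replaced it by a moralized version. For graphs of degree three we work with that version. For arbitrary degrees we use a weaker separation property, but impose it on every interval of the graph. On the graphs of [2] and [7], both choices lead to the process constructed there.

Section 2 contains the combinatorics. In Section 3 we state the two main theorems and prove existence and uniqueness. Section 4 proves the converse for Brownian motion, and Section 5 treats graphs of degree three. Section 6 describes what remains possible on an arbitrary graph.

## 2. Time-like graphs and crowns

**Definition 2.1.** A *time-like graph* (TLG) is a finite directed multigraph $\mathcal G$, with vertex set $V$ and times $t_v\in[0,1]$ that increase strictly along edges. Exactly one vertex has no incoming edge, and it has time 0. Exactly one vertex has no outgoing edge, and it has time 1. We call $\mathcal G$ *cubic* if these two vertices have degree 1 and all others have degree 3. This is the setting of [2].

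An edge from $u$ to $v$ is regarded as a copy of $[t_u,t_v]$, so every point $x$ of $\mathcal G$ has a time $t_x$. We write $x\le y$ if a directed path (a *time path*) leads from $x$ to $y$. A *skeleton* is a finite set of points containing $V$, with this order.

**Definition 2.2.** (i) A *timed poset* is a finite partially ordered set $L$ with a least element $\hat0$, a greatest element $\hat1\ne\hat0$, and a strictly increasing function $t:L\to[0,1]$. Skeletons are timed posets, and so are their intervals $[u,w]=\{x:u\le x\le w\}$, $u<w$.

(ii) An element $y$ is *doubly irreducible* if it has exactly one lower cover $a$ and exactly one upper cover $b$. In this case $x<y$ implies $x\le a$, and $x>y$ implies $x\ge b$. We call $L$ *dismantlable* if it can be reduced to $\{\hat0,\hat1\}$ by deleting doubly irreducible elements one at a time.

(iii) A *crown* of order $n\ge3$ consists of distinct elements $x_1,\dots,x_n,y_1,\dots,y_n$ whose only relations are $x_i<y_i$ and $x_{i+1}<y_i$, with indices modulo $n$. A crown of order 2 consists of elements $x_1,x_2<y_1,y_2$ such that no $z$ satisfies $x_1,x_2\le z\le y_1,y_2$. A TLG *has a crown* if $V$ does.

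The graph in [2, Figure 2] has a crown of order 2. The cube $\{0,1\}^3$ has one of order 3.

**Definition 2.3** ([7]). A *TLG\** is a TLG obtained from a single edge by repeating two operations: subdividing an edge, and adding an edge between two vertices that are already joined by a time path.

**Theorem 2.4.** *The following are equivalent:* (a) *$\mathcal G$ is a TLG\*;* (b) *$V$ is dismantlable;* (c) *$\mathcal G$ has no crown. They imply that every skeleton is dismantlable. For cubic graphs they are equivalent to the NCC property of* [2].

*Proof.* Subdividing an edge inserts a doubly irreducible element, and the second operation does not change the order. This gives (a)⇒(b) and the claim about skeletons.

Conversely, let $y\in V$ be doubly irreducible, with covers $a<b$. Keep one edge from $a$ to $y$ and one from $y$ to $b$. Every other edge at $y$ is parallel to a time path through a kept edge. Delete these other edges and merge the two kept ones. The result is a TLG with vertex poset $V\setminus\{y\}$, so (b)⇒(a) follows by induction.

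The equivalence of (b) and (c) comes from a theorem of Kelly and Rival [5]: a finite lattice $L$ has sublattices $L_1\subset L_2\subset\dots\subset L_{|L|}=L$ with $|L_i|=i$ if and only if it has no crown of order at least 3. Note that $V$ is a lattice if and only if it has no crown of order 2. Inserting a doubly irreducible element into a lattice gives a lattice that contains the old one as a sublattice. Hence (b)⇒(c).

Now assume (c) and $|V|\ge3$, and take sublattices $L_i$ as above. The element of $L_i\setminus L_{i-1}$ has at most one lower and at most one upper cover in $L_i$. If it is always an extreme element of $L_i$, then $V$ is a chain. Otherwise take the largest $i$ for which it is not. Then $V$ consists of $L_i$, a chain below it and a chain above it, so this element is doubly irreducible in $V$. In both cases we can delete a doubly irreducible element and obtain a smaller lattice without crowns. Thus (b) follows by induction.

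In a cubic TLG\*, every nonextreme vertex is an endpoint of exactly one added edge. Postponing each subdivision until that edge is added gives the NCC\* construction of [2, Definition 2.8]. Conversely, every NCC\*-graph is a TLG\*. The NCC\*-graphs are the NCC-graphs by [2, Theorem 2.9]. ∎

Two sets of points are *unrelated* if no point of one is equal or comparable to a point of the other. A pair of vertices $a<b$ is a *chord* if the points of $\mathcal G$ strictly between $a$ and $b$ can be divided into two nonempty unrelated sets.

Recall from [2] that a *cell* is a pair of time paths with a common start, a common end and no other common vertex. It is *simple* if no time path joins an interior vertex of one side to an interior vertex of the other. In a cubic graph, we call a vertex a *split* if it has two outgoing edges and a *merge* if it has two incoming edges.

**Lemma 2.5.** *In a cubic graph, every chord goes from a split to a merge. The chords are the pairs formed by the start and the end of a simple cell, and the two sides of such a cell lie in different parts of the chord. If the graph is not NCC, some vertex belongs to two chords.*

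*Proof.* Each of the two parts of a chord $(a,b)$ contains the beginning of an edge leaving $a$ and the end of an edge entering $b$. So $a$ is a split and $b$ is a merge. Let $e_1,e_2$ be the edges leaving a split $a$. Then $(a,b)$ is a chord exactly when both edges lead to $b$ and no point $z<b$ comes after both of them. In that case, time paths to $b$ beginning with $e_1$ and $e_2$ lie in different parts and form a simple cell.

Conversely, let $(\sigma_1,\sigma_2)$ be a cell from $a$ to $b$, with $e_i\subset\sigma_i$, and suppose that some $z<b$ comes after both edges. Since $b$ has only two incoming edges, $z$ lies on or before the last edge of one side, say $\sigma_1$. A time path then joins the head of $e_2$ to the tail of that last edge, so the cell is not simple.

Finally, a graph that is not NCC has two simple cells with the same start and different ends, or the same end and different starts [2, Definition 2.6 and Remark 2.7]. ∎

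## 3. Natural processes on time-like graphs

Let $\mathcal P$ be the law of a Markov process $\{Y_t,\ t\in[0,1]\}$ on a Polish space, not necessarily homogeneous in time. Laws are identified with their finite-dimensional distributions. We write $X_A=(X_x)_{x\in A}$, and $U\perp U'\mid U''$ denotes conditional independence.

**Definition 3.1.** A family $(X_x)_{x\in L}$ on a timed poset $L$ is a *$\mathcal P$-process* if $X_C$ has the law of $(Y_{t_x})_{x\in C}$ for every chain $C$.

(i) It is *time-Markovian* if $X_{\{x\le v\}}\perp X_{\{x\ge v\}}\mid X_v$ for every $v$.

(ii) It has the *separation property* on an interval $I$ if $X_A\perp X_B\mid X_{I\setminus(A\cup B)}$ for all unrelated $A,B\subset I$.

(iii) It is *natural* if it is time-Markovian and has the separation property on every interval.

A process on a TLG is a $\mathcal P$-process, time-Markovian or natural if its restriction to every skeleton is.

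**Definition 3.2.** For a skeleton $W$, let $M(W)$ be the undirected graph on $W$ that joins consecutive points along the edges of $\mathcal G$ and joins the two ends of every chord. A process on $\mathcal G$ is *moralized graph-Markovian* if, for every $W$,
$$X_A\perp X_B\mid X_{W\setminus(A\cup B)}$$
whenever $A,B\subset W$ are disjoint and no edge of $M(W)$ joins them. A process on a cubic graph is *cell-Markovian* if its restrictions to the two sides of each simple cell are conditionally independent given the values at the start and the end.

Edges of $M(W)$ join comparable points. Hence the moralized property implies the separation property on the whole of $W$.

**Remark 3.3.** Leaving the chords out of $M(W)$ gives the graph-Markovian property of [2]. Consider two parallel edges from $a$ to $b$, with interior points $u$ and $v$. That property makes the two sides independent bridges given $X_a$ and $X_b$. For Brownian motion, the density of $(X_a,X_u,X_v,X_b)$ is then a function of $x_a$ times
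$$p(x_a,x_u)p(x_u,x_b)p(x_a,x_v)p(x_v,x_b)/p(x_a,x_b),$$
where $p$ denotes the transition densities. Because of the denominator, $X_a$ and $X_b$ are dependent given $X_u$ and $X_v$, although $\{u,v\}$ separates $a$ from $b$. So [2, Theorem 3.7(i)] has to be read with a corrected property. The correction by moralization is due to Tadić [7].

**Theorem 3.4.** *Let $\mathcal G$ be a TLG, with arbitrary degrees and vertex times.*

(i) *Suppose that $\mathcal G$ has no crown. For every Markov law $\mathcal P$ there is a natural $\mathcal P$-process on $\mathcal G$, and it is moralized graph-Markovian. Every time-Markovian $\mathcal P$-process with the separation property on the whole of each skeleton has the same law.*

(ii) *If $\mathcal G$ has a crown, there is no natural Brownian motion on $\mathcal G$.*

*Consequently, a natural Brownian motion exists on $\mathcal G$ if and only if natural processes exist for all Markov laws, and this happens if and only if $\mathcal G$ is a TLG\*.*

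For cubic graphs no hypothesis on intervals is needed, and Brownian motion can be replaced by many other processes. Let $m_t$ be the law of $Y_t$.

**Definition 3.5.** The law $\mathcal P$ is *regular* if the following hold for all $0<s<t<1$.

(R1) The law $m_s$ is not a point mass, and $(Y_s,Y_t)$ has a finite, everywhere positive density $p_{st}$ with respect to $m_s\otimes m_t$.

(R2) A σ-finite measure $\psi$ is determined by the $m_s$-a.e. values of $T\psi(x)=\int p_{st}(x,y)\psi(dy)$, whenever these are finite. The same holds with the two variables exchanged.

Brownian motion in $\mathbb R^d$ is regular, by uniqueness of Laplace transforms. So is every irreducible continuous-time chain on a finite set with at least two states, since its transition matrices are positive and invertible.

**Theorem 3.6.** *Let $\mathcal G$ be cubic. Call a process* admissible *if it is time-Markovian and moralized graph-Markovian.*

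(i) *If $\mathcal G$ is NCC, then for every $\mathcal P$ there is an admissible $\mathcal P$-process. It is unique in law and cell-Markovian.*

(ii) *If $\mathcal G$ is not NCC, there is a two-state Markov chain $\mathcal P$ for which no admissible $\mathcal P$-process exists.*

(iii) *If $\mathcal G$ is not NCC and $\mathcal P$ is any regular law, no admissible $\mathcal P$-process is cell-Markovian.*

**Remark 3.7.** (i) The process in Theorems 3.4(i) and 3.6(i) is the one built in [2] and [7] by attaching Markov bridges, and its existence is due to those authors. We include a short proof because we need the separation property and the stated form of uniqueness. The main new results are the converses.

(ii) Theorem 3.6(ii) is the exact converse of the corrected form of [2, Theorem 3.7(i)].

(iii) The proof of [2, Theorem 3.7(ii)] uses the cell-Markovian property. Theorem 3.6(iii) extends that result from Brownian motion to all regular laws, and to all non-NCC graphs. This includes the case of equal times left open in [2, Remark 3.8(ii)].

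We prove part (i) of both theorems now, and the remaining parts in Sections 4 and 5.

Let $y\in L$ be doubly irreducible with covers $a<b$, and put $L'=L\setminus\{y\}$. Say that $X$ is *bridged at $y$* if the conditional law of $X_y$ given $X_{L'}$ is the law of $Y_{t_y}$ given $Y_{t_a}=X_a$ and $Y_{t_b}=X_b$.

**Lemma 3.8.** (i) *If a $\mathcal P$-process $X$ is time-Markovian and has the separation property on $L$, then it is bridged at $y$, and $X_{L'}$ has the same two properties. If $X$ is natural, so is $X_{L'}$.*

(ii) *The extension of a natural $\mathcal P$-process on $L'$ that is bridged at $y$ is a natural $\mathcal P$-process on $L$.*

*Proof.* (i) Apply separation to $\{y\}$ and the set of elements incomparable with $y$. It shows that the law of $X_y$ given $X_{L'}$ is its law given $X_{\{x\le a\}}$ and $X_{\{x\ge b\}}$. The time-Markovian property at $a$, and then at $b$, reduces the conditioning to $X_a,X_b$. So $X$ is bridged at $y$.

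Clearly $X_{L'}$ is time-Markovian. Suppose that separation holds on an interval $I$ that contains $y$ and has endpoints in $L'$, so that $a,b\in I$. Let $A,B\subset I\setminus\{y\}$ be unrelated, and let $S$ be the rest of $I\setminus\{y\}$.

If $a,b\in S$, then $X_A\perp X_B\mid (X_S,X_y)$ and $X_y\perp(X_A,X_B)\mid X_S$. Together these give $X_A\perp X_B\mid X_S$. Otherwise we may assume that $a$ or $b$ is in $A$. Every element of $L'$ comparable with $y$ is comparable or equal to both $a$ and $b$. So $A\cup\{y\}$ and $B$ are unrelated, and separation on $I$ again gives $X_A\perp X_B\mid X_S$.

(ii) A chain through $y$ can be enlarged to contain $a$ and $b$. Hence the extension is a $\mathcal P$-process.

If $v<y$, then $v\le a$, and $X_y$ is generated from $X_a$, $X_b$ and independent randomness. So the time-Markovian property at $v$ persists. The case $v>y$ is symmetric, and nothing changes if $v$ is incomparable with $y$. For $v=y$, note that $X_{\{x\le a\}},X_a,X_b,X_{\{x\ge b\}}$ is a Markov chain, and it remains one when the bridge value $X_y$ is inserted.

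Let $A,B$ be nonempty unrelated subsets of an interval $I$ containing $y$, and let $S$ be the rest of $I$. If $I=[y,w]$, then $y,b\in S$ and $X_y\perp X_{[b,w]}\mid X_b$. So separation follows from separation on $[b,w]$. The case $I=[u,y]$ is symmetric.

Otherwise $a,b\in I$. Since $a,y,b$ form a chain, we may assume that none of them is in $B$. Then
$$X_B\perp X_{A\setminus\{y\}}\mid X_{S\setminus\{y\}},\qquad X_B\perp X_y\mid X_{(A\cup S)\setminus\{y\}}.$$
Hence $X_B\perp X_{A\cup\{y\}}\mid X_{S\setminus\{y\}}$. This gives $X_A\perp X_B\mid X_S$, whether $y$ is in $A$ or in $S$. ∎

*Proof of Theorems 3.4(i) and 3.6(i).* By Lemma 3.8 and induction, a dismantlable timed poset carries a natural $\mathcal P$-process, and its law is the only time-Markovian one with the separation property on the whole poset. This applies to every skeleton. A smaller skeleton is obtained from a larger one by deleting doubly irreducible points, so these laws are consistent. Kolmogorov's theorem gives existence, and uniqueness follows as well.

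We turn to the moralized property. By Definition 2.3, there are subgraphs $\mathcal H_0\subset\dots\subset\mathcal H_n=\mathcal G$ with the following structure. The graph $\mathcal H_0$ is a time path from time 0 to time 1. The graph $\mathcal H_{i+1}$ is obtained by attaching a new time path $E$, which we call an ear, between two points $a<b$ of $\mathcal H_i$.

The pair $(a,b)$ is a chord of $\mathcal H_{i+1}$. It remains a chord of $\mathcal G$, because each later ear joins two points that are already comparable.

Fix a skeleton $W$ and put $W_i=W\cap\mathcal H_i$. By Lemma 3.8(i), given $X_{W_i}$, the values on $W\cap E$ are those of a Markov bridge from $X_a$ to $X_b$. We show by induction that $X_{W_i}$ has the property in Definition 3.2 for the graph that joins consecutive points and the ends of the first $i$ ears. For $i=0$ this is the Markov property.

Let $A,B\subset W_{i+1}$ be disjoint and nonadjacent, and let $S$ be the rest of $W_{i+1}$. Since $a$ and $b$ are adjacent, we may assume that $a,b\notin B$. Given $X_{A\cup S}$, the families $X_{B\cap W_i}$ and $X_{B\cap E}$ are independent. The law of the first depends only on $X_S$ by induction. So does the law of the second, by the Markov property of the bridge. This completes the induction.

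For cubic graphs, Lemma 2.5 and separation on the interval spanned by a chord give the cell-Markovian property. ∎

## 4. Brownian motion on graphs with a crown

In this section $\mathcal P$ is Wiener measure. We do not assume that a natural Brownian motion is jointly Gaussian, or that it has a joint density.

For a function $f$ on a timed poset and for $x<y<z$, define the *slope* and the *kink centered at $y$* by
$$s_{xy}(f)=\frac{f(y)-f(x)}{t_y-t_x},\qquad k_{xyz}=s_{xy}-s_{yz}.$$
Call $f$ *concave* if all its kinks are nonnegative. Let $\mathcal K$ be the cone of nonnegative linear combinations of the functionals $k_{xyz}$. Since $s_{xz}$ is a convex combination of $s_{xy}$ and $s_{yz}$, we have
$$s_{xz}-s_{yz}\in\mathcal K,\qquad x<y<z. \tag{4.1}$$

**Lemma 4.1.** *Let $L$ be dismantlable. Given $X_{\hat0}$, the other values of the natural Brownian motion on $L$ have density $Ce^{-Q_L/2}$, where $Q_L$ is a quadratic form and $C$ depends only on $L$ and its times. Put*
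$$\xi=\tfrac12\,\partial Q_L/\partial f(\hat1),\qquad \eta=-\tfrac12\,\partial Q_L/\partial f(\hat0).$$

(i) *We have $\xi=\sum_{x<\hat1}c_xs_{x\hat1}$, where $\sum c_x=1$ and $c_x=1$ for every lower cover $x$ of $\hat1$. Moreover, $s_{u\hat1}-\xi\in\mathcal K$ for every $u<\hat1$.*

(ii) *We have $\eta=\sum_{x>\hat0}c'_xs_{\hat0x}$, where $\sum c'_x=1$ and $c'_x=1$ for every upper cover $x$ of $\hat0$. Moreover, $\eta-s_{\hat0w}\in\mathcal K$ for every $w>\hat0$.*

*Proof.* If $L=\{\hat0,\hat1\}$, then $Q_L=(t_{\hat1}-t_{\hat0})s_{\hat0\hat1}^2$ and $\xi=s_{\hat0\hat1}$. Inserting a bridge value at $y$, between $a$ and $b$, gives
$$Q_L=Q_{L'}+(t_y-t_a)s_{ay}^2+(t_b-t_y)s_{yb}^2-(t_b-t_a)s_{ab}^2 .$$
Let $\xi'$ be the functional associated with $L'$.

If $b\ne\hat1$, then $\xi=\xi'$ and the lower covers of $\hat1$ do not change. The only new case of the last claim in (i) is $u=y$. It follows from (4.1) and
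$$s_{y\hat1}-\xi=(s_{y\hat1}-s_{b\hat1})+(s_{b\hat1}-\xi').$$

If $b=\hat1$, then $\xi=\xi'+s_{y\hat1}-s_{a\hat1}$. Now $y$ is a lower cover of $\hat1$ and $a$ is not, so the claims about the coefficients persist. Furthermore,
$$s_{y\hat1}-\xi=s_{a\hat1}-\xi',\qquad s_{u\hat1}-\xi=(s_{u\hat1}-\xi')+(s_{a\hat1}-s_{y\hat1})\quad(u\ne y),$$
and both expressions lie in $\mathcal K$. This proves (i). The recursion for $Q_L$ is symmetric under time reversal, which gives (ii). ∎

Let $L^\circ=L\setminus\{\hat0,\hat1\}$. We identify $\mathbb R^{L^\circ}$ with the functions on $L$ that vanish at $\hat0$ and $\hat1$. The next lemma adapts the classical proof that a positive definite matrix with nonpositive off-diagonal entries has a nonnegative inverse (see [1]). Our matrix can have positive off-diagonal entries, so we replace the coordinate vectors by their least concave majorants.

**Lemma 4.2.** *Let $K$ be a positive definite matrix indexed by $L^\circ$. Suppose that*
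$$(Kf)(v)\le k_{uvw}(f)$$
*for all $u<v<w$ and all concave $f\in\mathbb R^{L^\circ}$. Then every column of $K^{-1}$ is concave.*

*Proof.* Concave functions in $\mathbb R^{L^\circ}$ are nonnegative. For $x\in L^\circ$, let $g_x$ be the pointwise infimum of all concave $g\in\mathbb R^{L^\circ}$ with $g(x)\ge1$. A large multiple of $(t-t_{\hat0})(t_{\hat1}-t)$ is such a function. The infimum $g_x$ is concave, and $g_x(x)\ge1$.

Let $v\in L^\circ\setminus\{x\}$. Lowering the value of a function at $v$ cannot decrease a kink centered elsewhere. If all kinks of $g_x$ centered at $v$ were positive, we could therefore lower $g_x(v)$ slightly, contradicting minimality. So one of them vanishes, and $(Kg_x)(v)\le0$.

Let $\Gamma$ be the matrix with columns $g_x$. We have shown that $N=DI-K\Gamma$ has nonnegative entries for a large constant $D$. By the Perron–Frobenius theorem, $Nu=ru$ for some nonzero vector $u\ge0$, where $r$ is the spectral radius of $N$. Put $g=\Gamma u$, so that $g\ge u$ entrywise. Then
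$$0<g\cdot Kg=(D-r)\,g\cdot u,$$
and $g\cdot u>0$. Hence $r<D$, and
$$K^{-1}=\Gamma(DI-N)^{-1}=\Gamma\sum_{n\ge0}D^{-n-1}N^n .$$
Each column of this matrix is a nonnegative combination of the concave functions $g_x$. ∎

*Proof of Theorem 3.4(ii).* By Theorem 2.4, it suffices to show that a timed poset carrying a natural Brownian motion is dismantlable. Suppose not, and let $L$ be a smallest counterexample, with natural Brownian motion $X$. By Lemma 3.8(i), $L$ has no doubly irreducible element.

*Step 1 (the conditional law at a vertex).* Let $v\in L^\circ$. The intervals $[\hat0,v]$ and $[v,\hat1]$ are smaller than $L$ and carry natural Brownian motions, so they are dismantlable. By uniqueness, the laws of $X$ on them are those in Lemma 4.1.

By the time-Markovian property, the values on the union of these two intervals have, given $X_{\hat0}$, density proportional to $e^{-Q/2}$, where $Q=Q_{[\hat0,v]}+Q_{[v,\hat1]}$. Put
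$$\zeta_v=\tfrac12\,\partial Q/\partial f(v)=\xi_v-\eta_v .$$
Here $\xi_v$ is the functional $\xi$ of $[\hat0,v]$, and $\eta_v$ is the functional $\eta$ of $[v,\hat1]$.

By separation, the elements incomparable with $v$ do not affect the conditional law of $X_v$ given all other values. That law is therefore Gaussian, and $\zeta_v(X)$ equals $X_v$ minus its conditional mean, divided by its conditional variance. Hence
$$\mathbb E[\zeta_v(X)X_x]=\mathbf 1_{\{x=v\}},\qquad x\in L. \tag{4.2}$$

Lemma 4.1 also shows that $\zeta_v$ vanishes on affine functions of time, and that it has a nonzero coefficient at every lower or upper cover of $v$. Finally, it gives
$$k_{uvw}-\zeta_v=(s_{uv}-\xi_v)+(\eta_v-s_{vw})\in\mathcal K,\qquad u<v<w. \tag{4.3}$$

*Step 2 (concavity of the covariance).* Let $Z$ be obtained from $X$ by subtracting the affine function of time that agrees with $X$ at $\hat0$ and $\hat1$. Put $\Sigma(y,x)=\mathbb E[Z_yZ_x]$ for $x,y\in L^\circ$, and define $K$ by $(Kf)(v)=\zeta_v(f)$ for $f\in\mathbb R^{L^\circ}$.

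Since $\zeta_v(Z)=\zeta_v(X)$, identity (4.2) gives $K\Sigma=I$. So $\Sigma$ is an invertible covariance matrix, and $K$ is positive definite. By (4.3) and Lemma 4.2, each function $\Sigma(\cdot,x)$ is concave.

*Step 3 (a removable vertex).* For a triple $\alpha=(u<v<w)$, define
$$h_\alpha(x)=k_\alpha(\Sigma(\cdot,x))\ge0,\qquad x\in L^\circ .$$
Along every chain $Z$ is a Brownian bridge, whose covariance function has a kink of size one on the diagonal. Thus $h_\alpha(v)=1$. In particular, every $h_\alpha$ has nonempty support.

Choose $\alpha=(u<v<w)$ so that the support of $h_\alpha$ has the fewest elements. By (4.3), $k_\alpha=\zeta_v+\sum_\beta b_\beta k_\beta$ with $b_\beta\ge0$. Applying this identity to the columns of $\Sigma$ gives
$$h_\alpha=\mathbf 1_{\{v\}}+\sum_\beta b_\beta h_\beta .$$
Suppose that $b_\beta>0$ for some $\beta$. Then the support of $h_\beta$ is contained in that of $h_\alpha$. It does not contain $v$, because $h_\alpha(v)=1$. This contradicts the choice of $\alpha$.

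So all $b_\beta$ vanish, and $\zeta_v=k_{uvw}$. Since $\zeta_v$ involves every cover of $v$, the only covers of $v$ are $u$ and $w$. Thus $v$ is doubly irreducible, a contradiction. ∎

## 5. Graphs of degree three

In this section $\mathcal G$ is cubic. We drop the time indices from $p_{st}$ and $m_t$ when they are clear from the arguments. For a split $a$, let $C(a)$ be the set of ends of the chords that start at $a$.

**Lemma 5.1.** *Let $\mathcal P$ be regular, let $X$ be an admissible $\mathcal P$-process, and let $a$ be a split.*

(i) *For every finite set $R$ of points with $a\notin R$, the conditional law of $X_a$ given $X_R$ is almost surely equivalent to $m_{t_a}$. The same holds if $a$ is a merge.*

(ii) *Let $d_1,d_2$ be points with equal times inside the two edges leaving $a$. Given $X_a$ and $X_{C(a)}$, the variables $X_{d_1}$ and $X_{d_2}$ are independent and identically distributed.*

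*Proof.* Choose $d_0$ inside the edge entering $a$. For (ii), take $R=C(a)\cup\{d_0,d_1,d_2\}$. For (i), choose all three points $d_i$ so close to $a$ that $R$ has no point between $a$ and any $d_i$, and enlarge $R$ to contain $C(a)\cup\{d_0,d_1,d_2\}$.

We condition on $X_{C(a)}$ throughout. Let $\pi(dx,dy)$ be the conditional law of $(X_a,X_{R\setminus C(a)})$, and let $y_i$ be the coordinate of $y$ at $d_i$.

Pick a point $c_i$ strictly between $a$ and $d_i$. By the moralized property, given $X_a=x$ and $X_R$, the three variables $X_{c_i}$ are independent bridge values. Their joint density at $(z_0,z_1,z_2)$ is
$$\frac{p(y_0,z_0)\,p(z_0,x)\,p(x,z_1)\,p(z_1,y_1)\,p(x,z_2)\,p(z_2,y_2)}{\Pi(x,y)},$$
where $\Pi(x,y)=p(y_0,x)p(x,y_1)p(x,y_2)$.

The same property makes $X_a$ and $X_{R\setminus C(a)}$ independent given the three values $X_{c_i}$. For fixed $z$, the numerator above is a positive function of $x$ times a positive function of $y$. Bayes' formula therefore gives σ-finite measures $\nu$ and $\psi$ such that
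$$\pi(dx,dy)=\Pi(x,y)\,\nu(dx)\,\psi(dy). \tag{5.1}$$

(i) By (5.1), the law of $X_a$ given $X_R$ and its law given $X_{C(a)}$ are both equivalent to $\nu$. All points of $C(a)$ come after $d_1$. By the time-Markovian property at $d_1$, the second law is a mixture of the measures $p(x,y_1)m(dx)$, so it is equivalent to $m$. The claim for merges follows by time reversal.

(ii) By the time-Markovian property at $a$, the law of $X_{d_0}$ given the other variables is $p(y_0,x)m(dy_0)$. Cancel the factor $p(y_0,x)$ in (5.1) and integrate out $y_0$. We find that $(X_a,X_{d_1},X_{d_2})$ has law
$$p(x,y_1)p(x,y_2)\,\nu(dx)\,\psi'(dy_1,dy_2),$$
with $\psi'$ σ-finite.

Disintegrate $\psi'(dy_1,dy_2)=\psi_1(dy_1)\kappa_{y_1}(dy_2)$. Given $X_{d_1}=y_1$, the law of $X_a$ is proportional to $p(x,y_1)\,T\kappa_{y_1}(x)\,\nu(dx)$. By the time-Markovian property at $d_1$, it equals $p(x,y_1)m(dx)$. So $T\kappa_{y_1}$ is a constant multiple of $dm/d\nu$ for almost every $y_1$.

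By (R2), the measures $\kappa_{y_1}$ are all multiples of one measure $\psi_2$. Absorbing the multiples into $\psi_1$, we get $\psi'=\psi_1\otimes\psi_2$, with $T\psi_2$ proportional to $dm/d\nu$. The same argument at $d_2$ shows that $T\psi_1$ is proportional to $dm/d\nu$. By (R2) again, $\psi_1$ and $\psi_2$ are proportional, which proves (ii). ∎

*Proof of Theorem 3.6(iii).* Suppose that $X$ is admissible and cell-Markovian. By Lemma 2.5 and time reversal, we may assume that there is a split $a$ with two distinct points $q_1,q_2\in C(a)$, where $t_{q_1}\le t_{q_2}$.

Take $d_1,d_2$ as in Lemma 5.1(ii). For a bounded measurable $\varphi$, put
$$U=\mathbb E[\varphi(X_{d_1})\mid X_a,X_{C(a)}],\qquad U_j=\mathbb E[\varphi(X_{d_1})\mid X_a,X_{q_j}].$$
Lemma 5.1(ii) and the cell-Markovian property give, respectively,
$$\mathbb E[\varphi(X_{d_1})\varphi(X_{d_2})]=\mathbb EU^2,\qquad \mathbb E[\varphi(X_{d_1})\varphi(X_{d_2})]=\mathbb EU_j^2 .$$
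Since $U_j$ is a conditional expectation of $U$, it follows that $U_1=U=U_2$ almost surely.

Thus the bridges from $X_a$ to $X_{q_1}$ and from $X_a$ to $X_{q_2}$ have the same law at time $t_{d_1}$. In other words, the functions $p(\cdot,X_{q_1})$ and $p(\cdot,X_{q_2})$ are almost surely proportional.

If $t_{q_1}<t_{q_2}$, the Chapman–Kolmogorov equation and (R2) show that the point mass at $X_{q_1}$ is proportional to $p(z,X_{q_2})\,m_{t_{q_1}}(dz)$. This contradicts (R1).

If $t_{q_1}=t_{q_2}$, then (R2) gives $X_{q_1}=X_{q_2}$ almost surely. This contradicts Lemma 5.1(i) at the merge $q_1$. ∎

*Proof of Theorem 3.6(ii).* Let $\mathcal P_\lambda$ be the stationary symmetric chain on $\{-1,1\}$ with $\mathbb E[Y_sY_t]=e^{-\lambda|t-s|}$. Suppose that an admissible $\mathcal P_\lambda$-process $X$ exists for every $\lambda>0$. We will show that $\mathcal G$ is NCC.

*Step 1 (an Ising model).* Let $W$ consist of $V$ and two points inside every edge. Chords join splits to merges, so $M=M(W)$ has no triangles.

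Each coordinate of $X_W$ takes both values with positive conditional probability, given the others. For splits and merges this is Lemma 5.1(i). Any other point forms a chain together with its neighbors in $M$, so the claim follows from the corresponding property of $\mathcal P_\lambda$. Hence the law of $X_W$ is strictly positive.

By the Hammersley–Clifford theorem, a positive Markov field factorizes over cliques [6]. So the law of $X_W$ is proportional to
$$\exp\Big(\sum_xh_x\sigma_x+\sum_{xy\in M}J_{xy}\sigma_x\sigma_y\Big).$$
The parameters of this exponential family are determined by the means of $\sigma_x$ and of $\sigma_x\sigma_y$, $xy\in M$. These means are $0$ and $\rho_{xy}=e^{-\lambda\tau_{xy}}$, where $\tau_{xy}=|t_y-t_x|$. They do not change when all spins are reversed, so $h=0$.

*Step 2 (the size of the couplings).* The map $J\mapsto\rho$ is injective and analytic, and its derivative at $0$ is the identity. For large $\lambda$, therefore, $J_{xy}$ is given by a convergent power series in $\rho$.

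Reversing the spin at $z$ changes the signs of $J$ and $\rho$ on the edges at $z$. Hence every monomial in the series for $J_{xy}$, viewed as a multiset of edges, has odd degree exactly at $x$ and $y$. Such a multiset contains a path from $x$ to $y$, so the sum of $\tau$ over it is at least $\tau_{xy}$. By dominated convergence, the limit
$$c(x,y)=\lim_{\lambda\to\infty}e^{\lambda\tau_{xy}}J_{xy}$$
exists for all $x<y$ adjacent in $M$. Put $c(x,y)=0$ for all other pairs.

*Step 3 (counting chords).* For any $x<y$ in $W$, the high-temperature expansion [4] reads
$$e^{-\lambda\tau_{xy}}=\mathbb E[X_xX_y]=\frac{\sum_{\partial F=\{x,y\}}\prod_{e\in F}\tanh J_e}{\sum_{\partial F=\varnothing}\prod_{e\in F}\tanh J_e}.$$
Here $F$ runs over sets of edges of $M$, and $\partial F$ is the set of vertices of odd degree in $F$.

Multiply by $e^{\lambda\tau_{xy}}$ and let $\lambda\to\infty$. The denominator tends to 1. In the numerator, only increasing paths from $x$ to $y$ survive. So the sum over these paths of the products of $c$ equals 1. Splitting off the first step of the path gives
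$$\sum_{x<z\le y}c(x,z)=1,\qquad x<y. \tag{5.2}$$

Let $x$ be a split, with upper covers $u_1,u_2$ in $W$. Taking $y=u_i$ in (5.2) gives $c(x,u_i)=1$. Next take $y=q\in C(x)$. No other point of $C(x)$ lies below $q$, since it would come after both edges leaving $x$. Hence $c(x,q)=-1$. Finally, $y=\hat1$ gives $2-|C(x)|=1$.

So every split belongs to exactly one chord. By time reversal, the same is true of every merge. By Lemma 2.5, $\mathcal G$ is NCC. ∎

## 6. Processes on arbitrary time-like graphs

To obtain a process on every graph, one has to restrict the law or weaken the definition. The first result answers, for natural processes, the question from [7] mentioned in the Introduction.

**Proposition 6.1.** *Let $Y$ be right-continuous in probability. A natural $\mathcal P$-process exists on every TLG whose extreme vertices have degree 1 if and only if $Y_s$ is almost surely a function of $(Y_r,Y_t)$ whenever $0<r<s<t<1$.*

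*Proof.* Suppose that the condition holds, and put $X_x=Y_{t_x}$. This process is time-Markovian. Two nonempty unrelated subsets of an interval lie strictly between two points of that interval whose times are in $(0,1)$. The values on both subsets are functions of the values at these two points, so separation holds.

Conversely, fix $0<r<s$ and $t,t'\in(s,1)$. Take a vertex $a$ at time $r$, vertices $x_1,x_2$ at time $s$, and vertices $q,q'$ at times $t,t'$. Join $a$ to both $x_i$, and join each $x_i$ to both $q$ and $q'$. Complete this to a cubic TLG, as in [2, Figure 2].

For a bounded continuous $\varphi$, separation on $[a,q]$ gives
$$\mathbb E[\varphi(X_{x_1})\varphi(X_{x_2})]=\mathbb E\big[\mathbb E[\varphi(Y_s)\mid Y_r,Y_t]^2\big].$$
Separation on $[a,q']$ gives the same identity with $t'$ in place of $t$. So the right side does not depend on $t$. As $t\downarrow s$, it tends to $\mathbb E[\varphi(Y_s)^2]$. Hence $\varphi(Y_s)=\mathbb E[\varphi(Y_s)\mid Y_r,Y_t]$ almost surely, for every $t\in(s,1)$. ∎

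The second result is an application of Dempster's covariance selection [3].

**Proposition 6.2.** *Every TLG carries a time-Markovian Brownian motion with the separation property on the whole of each skeleton.*

*Proof.* Consider the positive definite matrices $\Sigma$ on $V\setminus\{\hat0\}$ with $\Sigma(x,y)=\min(t_x,t_y)$ whenever $x$ and $y$ are comparable or equal. Such matrices exist. Indeed, take a Brownian motion $B$ and a small $\varepsilon>0$, and assign $B_1$ to $\hat1$. To each $x\in V^\circ$ assign $(B_{t_x-\varepsilon}+B_{t_x+\varepsilon})/2$ plus an independent centered Gaussian variable of variance $\varepsilon/2$.

This set of matrices is bounded, so the determinant attains a positive maximum on it. Differentiating in the free entries shows that the maximizer satisfies $\Sigma^{-1}(x,y)=0$ for incomparable $x,y$. Take the centered Gaussian vector with this covariance, put $X_{\hat0}=0$, and fill the edges with independent Brownian bridges.

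On any skeleton, the density is a product of functions of comparable pairs. This gives separation. For $x<v<y$, the conditional covariance of $X_x$ and $X_y$ given $X_v$ vanishes. Since the process is Gaussian, it is time-Markovian. ∎

**Remark 6.3.** (i) Take a graph with a crown, and join every comparable pair of vertices by an additional edge. The crown persists and all these pairs become chords, so the process of Proposition 6.2 is moralized graph-Markovian. For unrestricted degrees, therefore, separation on all intervals in Theorem 3.4(ii) cannot be replaced by the moralized property.

(ii) We leave two questions open. Does Theorem 3.4(ii) hold for every regular law? Can the cell-Markovian hypothesis be dropped from Theorem 3.6(iii), at least for Brownian motion?
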